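# A one-page proof of Lifshitz tails for the fractional Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gebert and Rojas-Molina proved that the integrated density of states of $(-\Delta)^\alpha+\lambda V_\omega$ on $\ell^2(\mathbb Z^d)$ has a Lifshitz tail with exponent $d/(2\alpha)$. We prove their theorem directly in infinite volume, using only the spectral theorem, Fourier series and Jensen's inequality. The main step is to reweight the disorder by a diagonal entry of the spectral projection.

## 1. The theorem and its earlier proofs

Let $d\ge1$, $0<\alpha\le1$ and $\lambda>0$. Let $(\omega_x)_{x\in\mathbb Z^d}$ be i.i.d. with a law $P_0$ that is not a point mass and has $\inf\operatorname{supp}P_0=0$. Put
$$
H=(-\Delta)^\alpha+V,\qquad V_x=\lambda\omega_x,\qquad (-\Delta f)(x)=\sum_{|y-x|_1=1}\big(f(x)-f(y)\big).
$$
No boundedness or moment condition is imposed on $P_0$. The operator $H\ge0$ is self-adjoint on the domain of $V$, which contains all finitely supported functions. As in [1, (2.3)], the integrated density of states is
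$$
N(E)=\mathbb E\,\langle\delta_0,1_{(-\infty,E]}(H)\,\delta_0\rangle .
$$

**Theorem 1** (Gebert and Rojas-Molina [1, Theorem 2.6]). *We have*
$$
\limsup_{E\searrow0}\frac{\ln|\ln N(E)|}{\ln E}\le-\frac d{2\alpha}.
$$
*If also $P_0([0,s))\ge Cs^\kappa$ for some $C,\kappa>0$ and all small $s>0$, then*
$$
\lim_{E\searrow0}\frac{\ln|\ln N(E)|}{\ln E}=-\frac d{2\alpha}.
$$

The first assertion is written with "lim" in [1]. It must be read as "lim sup", as in the authors' later paper [2], because the limit need not exist (see the end of Section 3).

### Earlier proofs

For $\alpha=1$ the standard proof is Simon's [4], which builds on Kirsch and Martinelli [3]; see also [5, Sections 5–6]. For the full range $0<\alpha\le1$, the simplest proof I know is the adaptation of it in [1]. That proof has five stages.

1. Prove off-diagonal decay of $(-\Delta)^\alpha$, and use it to identify $N$ with a limit of finite-volume eigenvalue counts.
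2. Establish Dirichlet–Neumann bracketing, using the operator monotonicity of $r\mapsto r^\alpha$.
3. Bound the Neumann ground state energy, using the spectral gap and Temple's inequality.
4. Apply a large deviation estimate from [5].
5. Bound the Dirichlet ground state energy with a trial function, as in [5].

Other methods exist in related settings. Temple's inequality can be replaced by Thirring's [3, 6]. For $\alpha=1$ there is a proof by landscape theory [7], and for $d=\alpha=1$ a dynamical proof [8]. One-dimensional operators with more general symbols were treated by periodic approximation [9] and by generalized bracketing [2]. Continuum fractional models were treated by combining the Feynman–Kac formula, Temple's inequality and a Tauberian theorem [10].

### What is new

Section 2 is a complete proof of Theorem 1 that uses no result from these papers. Stages 1–4 are replaced by three short estimates, (2), (4) and (5) below. Only the trial function of stage 5 remains. The operator is never restricted to a box, so its nonlocality causes no extra work.

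The idea is to reweight the disorder by the density $\|1_{(-\infty,E]}(H)\delta_0\|^2/N(E)$. Under the new law, most sites within distance $cE^{-1/(2\alpha)}$ of the origin carry a small potential. Under the original law this is exponentially unlikely. The density is at most $1/N(E)$, so $N(E)$ must be exponentially small.

To my knowledge this argument for the upper bound is new, although its ingredients have precedents. Translating the potential at a cost in kinetic energy is an idea of Bourgain and Kenig [11]. Controlling the variation of a density by kinetic energy goes back to the Hoffmann-Ostenhof inequality [12]. Estimate (5) is the usual change-of-measure bound from large deviation theory. The lower bound is Lifshitz's empty-box argument, in a form analogous to the classical lower bound on the Laplace transform of $N$ (see [13]).

Section 3, which is not needed for Theorem 1, shows that the same argument gives a sharper and more general result.

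## 2. The proof

Let $F(s)=\mathbb P(V_0\le s)$. The hypotheses on $P_0$ say that $V_0\ge0$, that $F(0)<1$, and that $F(s)>0$ for all $s>0$.

**Proposition 2.** *Let $E>0$, let $L\ge1$ be an integer, and put $p=F(L^{-2\alpha})$ and $\varepsilon=8dEL^{2\alpha}$.*

*(a) For every $0<t\le1$,*
$$N(E)\le\big[t^{-\varepsilon}\,(p+(1-p)t)\big]^{L^d}.$$

*(b) If $EL^{2\alpha}\ge22d$, then*
$$N(E)\ge \frac{p^{L^d}}{2L^d}.$$

**Notation.** Write $\hat f(k)=\sum_xf(x)e^{-ik\cdot x}$, and let $\int$ denote the normalized integral over $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. The symbol of $-\Delta$ is $h(k)=\sum_j|e^{ik_j}-1|^2$. Put
$$
\Lambda=\{1,\dots,L\}^d,\qquad P=1_{(-\infty,E]}(H),\qquad \rho_x=\|P\delta_x\|^2\le1,\qquad N=N(E)=\mathbb E\rho_0 .
$$

Translating the potential preserves its law and conjugates $P$ by a shift. Hence the law of $(V_x,\rho_x)$ does not depend on $x$. For the same reason, the bounded nonnegative operator $\mathbb EP$ commutes with shifts, so it is a Fourier multiplier with some symbol $m\ge0$:
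$$
\mathbb E\langle f,Pg\rangle=\int\overline{\hat f}\,\hat g\,m\quad\text{for }f,g\in\ell^2(\mathbb Z^d),\qquad\text{and in particular}\quad\int m=N. \tag{1}
$$

**Proof of (a).** *Step 1: energy.* By the spectral theorem,
$$
\langle(-\Delta)^\alpha\delta_0,P\delta_0\rangle+V_0\rho_0=\langle H\delta_0,P\delta_0\rangle\le E\rho_0 .
$$
The first term is bounded and the second is nonnegative, so we may take expectations. By (1),
$$
\int h^\alpha m+\mathbb E[V_0\rho_0]\le EN. \tag{2}
$$

*Step 2: translation.* Let $x\in\Lambda$. Then $|e^{ik\cdot x}-1|\le L\sum_j|e^{ik_j}-1|\le L\sqrt{d\,h(k)}$. Since $\min\{1,r\}\le r^\alpha$ for $r\ge0$,
$$
|e^{ik\cdot x}-1|^2\le4\min\{1,dL^2h(k)\}\le4dL^{2\alpha}h(k)^\alpha. \tag{3}
$$
Let $\chi_x$ be the indicator of the event $V_x>L^{-2\alpha}$, so that $\chi_x\le1$ and $\chi_x\le L^{2\alpha}V_x$. The triangle inequality gives $\rho_0\le2\|P(\delta_x-\delta_0)\|^2+2\rho_x$. Multiply this by $\chi_x$, take expectations, and use (1), (3) and (2):
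$$
\mathbb E[\chi_x\rho_0]\le2\int|e^{ik\cdot x}-1|^2m+2L^{2\alpha}\,\mathbb E[V_x\rho_x]\le8dL^{2\alpha}EN=\varepsilon N. \tag{4}
$$

*Step 3: reweighting.* We may assume $N>0$. Let $\mathbb Q$ be the probability measure with density $\rho_0/N\le1/N$ with respect to $\mathbb P$, and let $S=\sum_{x\in\Lambda}\chi_x$. By (4), $\mathbb E_{\mathbb Q}S\le\varepsilon L^d$. Jensen's inequality and the independence of the $\chi_x$ under $\mathbb P$ give
$$
t^{\varepsilon L^d}\le t^{\mathbb E_{\mathbb Q}S}\le\mathbb E_{\mathbb Q}\,t^S\le\frac{\mathbb E\,t^S}{N}=\frac{(p+(1-p)t)^{L^d}}{N}. \tag{5}
$$
This is (a). $\square$

**Proof of (b).** Let $f$ be the unit vector that is a positive multiple of $\prod_j\sin\frac{\pi x_j}{L+1}$ on $\Lambda$ and vanishes elsewhere. On $\Lambda$ we have $-\Delta f=2d\big(1-\cos\frac\pi{L+1}\big)f$. Hence $\int h|\hat f|^2=\langle f,-\Delta f\rangle\le\pi^2dL^{-2}$, and Jensen's inequality gives $\int h^\alpha|\hat f|^2\le10dL^{-2\alpha}$.

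With probability $p^{L^d}$, we have $V_x\le L^{-2\alpha}$ for all $x\in\Lambda$. On this event $\langle f,Hf\rangle\le11dL^{-2\alpha}\le E/2$, and since $H\ge E(1-P)$, this forces $\langle f,Pf\rangle\ge\frac12$. By Cauchy–Schwarz, $|\hat f|^2\le L^d$. So (1) gives
$$
\tfrac12\,p^{L^d}\le\mathbb E\langle f,Pf\rangle=\int|\hat f|^2m\le L^dN.\qquad\square
$$

**Proof of Theorem 1.** Fix $q$ with $F(0)<q<1$. Since $F$ is right-continuous, $p\le q$ for all large $L$. Choose $a>0$ so small that $\theta:=2^{8da}(1+q)/2<1$. Apply (a) with $t=\frac12$ and $L=\lfloor(a/E)^{1/(2\alpha)}\rfloor$. For small $E$ it gives $N(E)\le\theta^{L^d}$, so for some $c>0$,
$$
-\ln N(E)\ge cE^{-d/(2\alpha)}.
$$
Next apply (b) with $L=\lceil(22d/E)^{1/(2\alpha)}\rceil$. It shows that $N(E)>0$. Under the additional hypothesis, $p\ge C\lambda^{-\kappa}L^{-2\alpha\kappa}$ for small $E$, so
$$
-\ln N(E)\le L^d\ln(1/p)+\ln(2L^d)\le C'E^{-d/(2\alpha)}\ln(1/E).
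$$
Take logarithms in these two bounds, divide by $\ln E<0$, and let $E\searrow0$. $\blacksquare$

## 3. A by-product: sharper bounds and general symbols

A better choice of $t$ in (5) removes the double logarithm. A pigeonhole argument allows the symbol to have several zeros.

**Theorem 3.** *Let $Z\subset\mathbb T^d$ be finite, let $z_0\in Z$, and let $b,c_1,c_2>0$. Let $T$ be a Fourier multiplier with a measurable symbol $\tau$ satisfying*
$$
c_1\operatorname{dist}(k,Z)^b\le\tau(k)\le c_2\operatorname{dist}(k,z_0)^b\qquad(k\in\mathbb T^d).
$$
*Let $V$ be as in Section 1, and define $N$ using $H=T+V$. Then there are $c,C>0$ such that, for all small $E>0$,*
$$
F(cE)^{\,CE^{-d/b}}\le N(E)\le F(CE)^{\,cE^{-d/b}}.
$$

This covers $(-\Delta)^\alpha$ for every $\alpha>0$, with $b=2\alpha$. It also extends the main theorem of [2] from $d=1$ to all dimensions. Bounds of this form were known for the lattice Laplacian [7] and for continuum operators $\Phi(-\Delta)$ with suitable complete Bernstein functions $\Phi$ [10]. The constants here are not claimed to be sharp.

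**Proof.** Formulas (1) and (2) hold with $\tau$ in place of $h^\alpha$. Replace $2\alpha$ by $b$ in the definitions of $p$ and $\chi_x$. Keep $q$ as above and fix $M>0$ with $q^M\le\frac12$. Both choices of $L$ below are comparable to $E^{-1/b}$. So for small $E$ we have $0<p\le q$, $p^M\le\frac12$ and $F(cE)\le p\le F(CE)$.

*Upper bound.* Now put $\varepsilon=1/(4M+4)$ and $\eta=\sqrt\varepsilon/4$. Partition the unit circle into $J=\lceil2\pi/\eta\rceil$ arcs of length at most $\eta$. The map $x\mapsto(e^{iz\cdot x})_{z\in Z}$ sends at least $J^{-|Z|}L^d$ points of $\Lambda$ into a single product of arcs. Subtract one of these points from all of them. This gives a deterministic set $\Lambda'\subset\mathbb Z^d$ with $|\Lambda'|\ge J^{-|Z|}L^d$ and
$$
|x|\le\sqrt d\,L,\qquad|e^{iz\cdot x}-1|\le\eta\qquad(x\in\Lambda',\ z\in Z).
$$
Let $x\in\Lambda'$. If $\operatorname{dist}(k,Z)\le\eta/(\sqrt dL)$, then $|e^{ik\cdot x}-1|\le2\eta$. Otherwise $L^b\tau(k)\ge c_1(\eta/\sqrt d)^b$. Thus, with $A=\max\{1,4(\sqrt d/\eta)^b/c_1\}$, we can replace (3) by
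$$
|e^{ik\cdot x}-1|^2\le4\eta^2+AL^b\tau(k).
$$
Take $L=\lfloor(\varepsilon/(4AE))^{1/b}\rfloor$. Step 2 then gives
$$
\mathbb E[\chi_x\rho_0]\le(8\eta^2+2AL^bE)N\le\varepsilon N\qquad(x\in\Lambda').
$$
Apply Step 3 to $\Lambda'$ with $t=\sqrt p/(1+\sqrt p)$. Since $p+(1-p)t=\sqrt p$ and $t\ge p/2\ge p^{M+1}$,
$$
N\le\big(t^{-\varepsilon}\sqrt p\,\big)^{|\Lambda'|}\le p^{|\Lambda'|/4}.
$$
This is the upper bound.

*Lower bound.* Fix a nonzero $\phi\in C_c^\infty((0,1)^d)$ and an integer $n\ge b/4$. For large $L$, the lattice function $\phi(\cdot/L)$ is supported in $\Lambda$ and has squared norm comparable to $L^d$. By Taylor's theorem, $\Delta^n[\phi(\cdot/L)]$ is uniformly $O(L^{-2n})$, and it is supported on $O(L^d)$ sites. So the unit vector $g=\phi(\cdot/L)/\|\phi(\cdot/L)\|$ satisfies
$$
\int h^{2n}|\hat g|^2=\|\Delta^ng\|^2=O(L^{-4n}).
$$
Jensen's inequality gives $\int h^{b/2}|\hat g|^2=O(L^{-b})$. Since $h(k)\ge4\pi^{-2}\operatorname{dist}(k,0)^2$, the vector $f(x)=e^{iz_0\cdot x}g(x)$ satisfies $\langle f,Tf\rangle\le BL^{-b}$ for a constant $B$.

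Use this $f$ in the proof of Proposition 2(b), with $L=\lceil(2(B+1)/E)^{1/b}\rceil$. We obtain
$$
N\ge\frac{p^{L^d}}{2L^d}\ge\Big(\frac p2\Big)^{L^d}\ge p^{(M+1)L^d},
$$
which is the lower bound. $\blacksquare$

**Remark.** By Theorem 3,
$$
\limsup_{E\searrow0}\frac{\ln|\ln N(E)|}{\ln E}=-\frac db+\limsup_{E\searrow0}\frac{\ln|\ln F(E)|}{\ln E},
$$
and the same holds with $\liminf$ on both sides. Let $s_n=e^{-2^n}$, and take $F(s)=e^{-1/s_n}$ for $s_n\le s<s_{n-1}$, $n\ge1$. The last quotient then oscillates between $-2$ and $-1$. So the first assertion of Theorem 1 does require $\limsup$.
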